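\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\NF}{\mathcal{N}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\cI}{\mathrm{I}}
\newcommand{\cK}{\mathrm{K}}
\newcommand{\cO}{\mathrm{0}}
\newcommand{\cP}{\mathrm{P}}

\begin{document}

\title{B\"ohm's theorem by decoding normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of B\"ohm's separation theorem. One
  substitution, fixed in advance, turns all normal forms of bounded
  length into data on which functions can be defined by cases. The
  proof never looks for a place where two terms differ, and it
  separates any finite number of normal forms at once.
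\end{abstract}

\maketitle

\section{Introduction}

Only the basic syntax of the untyped $\lambda$-calculus is presupposed,
as found in the first chapters of~\cite{Bar84} or~\cite{Kri93}. A
``combinator'' is a closed term, and ``normal form'' always means
$\beta$-$\eta$-normal form.

B\"ohm's theorem \cite[Theorem~1]{Boh68} says that two distinct normal
forms can be sent to two prescribed variables by a common substitution
followed by a common list of arguments. It was extended to finitely
many normal forms in~\cite{BDPR79}; see also
\cite[Corollary~10.4.14]{Bar84}. Theorem~\ref{thm:1} below contains both
results. Our contribution is its proof.

The earlier proofs known to us locate a difference between the terms
and bring it to the surface. B\"ohm follows a chain of subterms down to
the difference, shows that the chain survives a substitution which makes
its principal variables distinct, and separates the last pair by a case
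analysis. This is the ``B\"ohm-out'' method of
\cite[\S\S10.3--10.4]{Bar84}, \cite{Hue93} and~\cite{TN25}.
Joly~\cite{Jol00} has a variant based on parametrised pairs, illustrated
in \cite[\S8.2]{CH07}. The simplest proof we know, and the closest to
ours, is Krivine's \cite[Chapter~5]{Kri93}. It replaces the chain by an
induction on the two terms, in which permutators of distinct large
arities are substituted for the variables. It still compares the two
principal variables and their numbers of arguments, descends when these
agree, and needs separate constructions for the ways in which they can
disagree.

The present proof drops that comparison and all the cases arising from
it. We prove by induction that \emph{every} function on a finite set of
normal forms can be computed by supplying arguments. The inductive step
is one calculation, the same for each member of the set, and the base
case is the empty set. We need no B\"ohm trees, no composition of
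substitutions, and no Church--Rosser theorem.

Several ingredients are borrowed. Permutators and the application to
fresh variables are B\"ohm's. An induction with a different arity for
each variable is in Krivine's proof. A datum that selects its own branch
from a list of arguments is the idea of Scott's encoding of data types
(see~\cite{Mog92} for such an encoding of terms). Lemma~\ref{lem:1} is
ordinary currying; Do\v{s}en and Petri\'c \cite[\S4]{DP00} define finite
functionals in a similar way for the typed analogue of the theorem. What
we have not found elsewhere is the observation that permutators of
widely spaced arities already act as a Scott encoding of normal forms,
and the induction which this permits.

\section{Syntactic notations}

Terms are taken up to renaming of bound variables. We write $\equiv$ for
identity and $\red$ for $\beta$-reduction in zero or more steps. We shall
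use that reduction is preserved by substitution and creates no free
variables. All the variables are listed without repetition as
$y_1,y_2,\ldots$, and $M[G_1,\ldots,G_t]$ is the result of substituting
$G_1,\ldots,G_t$ simultaneously for $y_1,\ldots,y_t$ in $M$.

Let $\NF$ be the set of normal forms. Each $N\in\NF$ has the shape
\[
  N\equiv\lambda x_1\ldots x_n.\,y\,Y_1\cdots Y_g,
  \qquad Y_1,\ldots,Y_g\in\NF,
\]
with \emph{order} $n$, \emph{grade} $g$, \emph{principal variable} $y$
and \emph{components} $Y_h$. Its \emph{length} is
$|N|=n+1+|Y_1|+\cdots+|Y_g|$, which exceeds $n$, $g$ and every $|Y_h|$.

Put $\cI\equiv\lambda x.x$, $\cK\equiv\lambda xy.x$ and
$\cO\equiv\lambda xy.y$. The term $\cK^dX$ is
$\lambda b_1\ldots b_d.X$, with no $b_h$ free in $X$; it is normal if $X$
is. For $p\geqslant1$ the \emph{permutator} of arity $p$ is the normal
combinator
\[
  \cP_p\equiv\lambda a_1\ldots a_p.\,a_p\,a_1\cdots a_{p-1},
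\]
which moves its $p$-th argument to the front.

\begin{theorem}\label{thm:1}
  Let $N_1,\ldots,N_e\in\NF$ be pairwise distinct, with free variables
  among $y_1,\ldots,y_t$, and let $v_1,\ldots,v_e$ be variables. There are
  \begin{enumerate}
  \item combinators $\nabla_1,\ldots,\nabla_t\in\NF$,
  \item terms $H_1,\ldots,H_s\in\NF$, for some $s\geqslant0$,
  \end{enumerate}
  for which
  \[
    N_i[\nabla_1y_1,\ldots,\nabla_ty_t]\,H_1\cdots H_s\red v_i
    \qquad(i=1,\ldots,e).
  \]
  Each $v_i$ is free in some $H_k$.
\end{theorem}

B\"ohm's Theorem~1 is the case $e=2$. For closed terms one obtains the
familiar form.

\begin{corollary}\label{cor:1}
  Let $C_1,\ldots,C_e$ be distinct normal combinators and
  $X_1,\ldots,X_e$ any combinators. There are combinators
  $G_1,\ldots,G_s$ with $C_i\,G_1\cdots G_s\red X_i$ for all~$i$.
\end{corollary}

To deduce it, take the $v_i$ distinct, and substitute in each $H_k$ the
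term $X_i$ for $v_i$ and $\cI$ for any other free variable.

\section{Proof method of Theorem~\ref{thm:1}}

Replace each variable $y_j$ by $\cP_{jL}$, where $L$ is large. The term
$y_jY_1\cdots Y_m$, when given a long list of further arguments, then
calls the one in position $jL-m$ and hands it the $m$ components. Since
$m<L$, this position reveals both $j$ and $m$. The argument placed there
has only to identify the components. By induction it can identify any
one of them, and hence all of them in turn (Lemma~\ref{lem:1}). It then
knows the whole term and can return whatever value we wish
(Lemma~\ref{lem:2}).

\section{Decodable sets}

Fix an integer $L\geqslant1$. For any term $M$, let $M^*$ be the
combinator obtained by substituting $\cP_{jL}$ for each free variable
$y_j$. Call a set $S\subseteq\NF$ \emph{decodable} if for every function
$f\colon S\to\NF$ there is a list $H_1,\ldots,H_s$ of normal forms with
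\[
  N^*H_1\cdots H_s\red f(N)\qquad\text{for all }N\in S.
\]

\begin{lemma}\label{lem:1}
  Let $S$ be decodable and $m\geqslant0$. For every function
  $\varphi\colon S^m\to\NF$ there is $F\in\NF$ with
  $F\,Y_1^*\cdots Y_m^*\red\varphi(Y_1,\ldots,Y_m)$ for all
  $Y_1,\ldots,Y_m\in S$.
\end{lemma}

\begin{proof}
  For $m=0$ let $F$ be the value of $\varphi$. For $m>0$, induction gives
  for each $Y\in S$ a normal form $F_Y$ that serves for
  $\varphi(Y,-,\ldots,-)$. Choose normal $H_1,\ldots,H_s$ with
  $Y^*H_1\cdots H_s\red F_Y$ for all $Y\in S$, and put
  $F\equiv\lambda a.\,a\,H_1\cdots H_s$ with $a$ fresh. Then $F$ is
  normal and $F\,Y^*\red F_Y$.
\end{proof}

\begin{lemma}\label{lem:2}
  Every finite set $S$ of normal forms of length at most $L/2$ is
  decodable.
\end{lemma}

\begin{proof}
  We use induction on the greatest length $\ell$ in $S$, the empty set
  ($\ell=0$) being trivially decodable. Let $r<\ell$ be the greatest order
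  in $S$, and take distinct variables $x_1,\ldots,x_r$ free in no member
  of $S$. Write each $N\in S$ as $\lambda x_1\ldots x_n.B$, where $n$ is
  its order. Then
  \begin{equation}\label{eq:1}
    N\,x_1\cdots x_r\;\red\;B\,x_{n+1}\cdots x_r\;\equiv\;
    y_j\,Y_1\cdots Y_m
  \end{equation}
  for some $j$, $m$ and $Y_h$ depending on $N$. The right side determines
  $N$. Indeed, if $\lambda x_1\ldots x_{n'}.B'\in S$, of order
  $n'\geqslant n$, gives the same term, then
  $B'\equiv B\,x_{n+1}\cdots x_{n'}$, and the absence of $\eta$-redexes
  forces $n'=n$.

  Each $Y_h$ is a normal form shorter than $\ell$: it is a component of
  $N$, or else it is one of the $x$'s and $1\leqslant r<\ell$. By
  induction, the finite set $S'$ of all the $Y_h$, for all $N\in S$, is
  decodable.

  Call $k=jL-m$ the \emph{address} of $N$. As $m$ is at most $r$ plus the
  grade of $N$, we have $0\leqslant m<2\ell\leqslant L$. So $k$ is
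  positive and determines $j$ and $m$. Let $d$ be the greatest address.
  Applying $*$ to \eqref{eq:1}, we find for any terms $F_1,\ldots,F_d$
  \begin{equation}\label{eq:2}
    \begin{split}
      N^*\,x_1^*\cdots x_r^*\,F_1\cdots F_d
      &\;\red\;\cP_{jL}\,Y_1^*\cdots Y_m^*\,F_1\cdots F_d\\
      &\;\red\;F_k\,Y_1^*\cdots Y_m^*\,
        \underbrace{F_1\cdots F_{k-1}\,F_{k+1}\cdots F_d}_{d-1\text{ terms}}.
    \end{split}
  \end{equation}

  Now let $f\colon S\to\NF$. The members of $S$ with a given address $k$
  share $j$ and $m$, so they have distinct tuples
  $(Y_1,\ldots,Y_m)\in(S')^m$. Lemma~\ref{lem:1}, applied to $S'$,
  therefore gives $F_k\in\NF$ with
  \[
    F_k\,Y_1^*\cdots Y_m^*\red\cK^{d-1}f(N)
    \qquad\text{for every $N\in S$ of address $k$.}
  \]
  (Unused tuples get the value $\cI$, and $F_k\equiv\cI$ if $k$ is not an
  address.) By \eqref{eq:2}, the list of normal forms
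  $x_1^*,\ldots,x_r^*,F_1,\ldots,F_d$ sends each $N^*$ to $f(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
  Take $L=2\max_i|N_i|$ and $\nabla_j\equiv\lambda u.\cP_{jL}$, so that
  $N_i[\nabla_1y_1,\ldots,\nabla_ty_t]\red N_i^*$. Lemma~\ref{lem:2}, with
  $f(N_i)=v_i$, gives normal forms $H_k$ with
  $N_i^*H_1\cdots H_s\red v_i$. Since $N_i^*$ is closed, $v_i$ is free in
  some $H_k$.
\end{proof}

The size of $L$ matters only through the inequality $m<L$. In the two
examples we use a smaller $L$ that satisfies it, and we leave unread any
component that does not affect the result.

\begin{ex}
  Applied to $y_1,y_2$, the combinators $\cI,\cK,\cO$ give $y_1y_2$,
  $y_1$, $y_2$. For $L=2$ their addresses are $1,2,4$. The list
  \[
    \cP_2,\quad\cP_4,\quad\cK^4v_1,\quad\cK^3v_2,\quad\cI,\quad\cK^3v_3
  \]
  sends them to $v_1,v_2,v_3$. A difference of grade and a difference of
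  principal variable are detected in the same way.
\end{ex}

\begin{ex}
  B\"ohm illustrates the conflict between two occurrences of one variable
  with $N_i\equiv y_1y_2\,(y_1\,y_{i+1}\,y_3)$, $i=1,2$. For $L=3$, any
  term $y_1Y_1Y_2$ has address~$1$, while $y_2,y_3$ have addresses $6,9$.
  Put
  \[
    G\equiv\lambda ab.\,a\,\cI\,\cI\,\cI\,\cI\,\cI\,(\cK^8v_1)\,
    \cI\,\cI\,(\cK^8v_2),\qquad H\equiv\lambda ab.\,b\,G.
  \]
  Then
  $N_i^*H\red(y_1\,y_{i+1}\,y_3)^*\,G\red G\,y_{i+1}^*\,y_3^*\red v_i$.
\end{ex}

The construction is effective, and the substitution depends only on a
bound for the lengths. The arguments can be large, because
Lemma~\ref{lem:1} tabulates a whole function.

\section{Further developments of Corollary~\ref{cor:1}}

Nothing in this section is needed for Theorem~\ref{thm:1}. B\"ohm's
Corollary~1 also describes the shape of the arguments that separate two
combinators. Such a description follows from \eqref{eq:2} if one descends
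into a single component, as the classical proofs do. A \emph{selector} is
a term $\lambda a_1\ldots a_p.a_h$ with $1\leqslant h\leqslant p$.

\begin{corollary}\label{cor:2}
  For $e=2$, the list in Corollary~\ref{cor:1} can be chosen nonempty and
  made up of permutators, selectors and terms $\cK^aX_1$, $\cK^bX_2$.
\end{corollary}

\begin{proof}
  For distinct $N,N'\in\NF$ of length at most $L/2$ we find such a list
  sending $N^*$ to $X_1$ and $(N')^*$ to $X_2$, by induction on the
  greater length. Use \eqref{eq:2} for $S=\{N,N'\}$, with primes marking
  the data of $N'$, and let every $F$ not mentioned below be $\cI$.

  If $k\ne k'$, take $F_k\equiv\cK^{m+d-1}X_1$ and
  $F_{k'}\equiv\cK^{m'+d-1}X_2$. If $k=k'$, then $Y_h\not\equiv Y'_h$ for
  some $h$. The selector $F_k\equiv\lambda a_1\ldots a_{m+d-1}.a_h$ leads
  to $Y_h^*$ and $(Y'_h)^*$, and we append the list that induction gives
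  for $Y_h,Y'_h$.
\end{proof}

Permutators are not listed in the statement of
\cite[Corollary~1]{Boh68}, although the proof there uses them. They
cannot be left out. Take $X_1\equiv\cK$ and $X_2\equiv\cO$, so that all
the other permitted arguments are selectors, and let
\[
  C_1\equiv\lambda x.\,x\,\cI\,(x\,\cI\,\cI),\qquad
  C_2\equiv\lambda x.\,x\,\cI\,(x\,\cO\,\cI).
\]
For every selector $G\equiv\lambda a_1\ldots a_p.a_h$, the terms $C_1G$
and $C_2G$ are convertible. If $h\geqslant2$, the inner $G$ erases the
difference. If $h=1<p$, the outer $G$ erases it. If $p=1$, both terms
reduce to $\cI$.

\end{document}
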